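\documentclass[english,aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\sbar}{\bar{\sigma}}

\begin{document}

\title{Many-spin and single-spin thermal switching of magnetic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal switching of a particle of classical spins is compared with that of a single spin without using the harmonic approximation. For uniaxial anisotropy in zero field, the particle is proved to relax at least as fast as Brown's equivalent single spin, for any isotropic exchange, shape, temperature, and damping. For arbitrary anisotropy and field, the ratio of the switching rates is bounded from both sides by equilibrium averages. These averages are estimated for the ferromagnet on a periodic cubic lattice, uniformly in its size. The particle is shown to switch as a single spin with explicitly renormalized parameters, with a controlled error that in the axially symmetric case does not depend on the damping. This determines the large factor by which thermal disordering raises the Arrhenius prefactor.
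\end{abstract}

\maketitle

\section{Introduction}

Retention times of magnetic memory elements and relaxation times of superparamagnetic particles are usually predicted by the N\'eel-Brown theory \cite{brown,review}, in which the particle is one rigid spin. A real particle of $N$ spins also carries spin waves. Their thermal energy, of order $NT$, is typically far above the barrier, so that the accuracy of the single-spin model is not evident even for a single-domain particle.

Garanin \cite{garanin} examined this question by solving the Landau-Lifshitz-Langevin (LLL) equation numerically. A particle of 210 spins switched more than an order of magnitude faster than the equivalent single spin, and faster with free than with periodic boundaries. As in the earlier work of Hinzke and Nowak \cite{hinzke}, the effect was ascribed to a barrier $U(T)\cong U-bT$ that multiplies the prefactor by $e^{b}$. Only the order of magnitude of $b$ was given, and the mapping onto a single spin was found to be incomplete. Rates above the N\'eel-Brown value were also obtained for two coupled spins \cite{kachkachi} and for antiferromagnetic particles \cite{rozsa}. On the other hand, it has been argued that nonlinear magnon processes can slow the switching down \cite{elyasi}.

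The main analytical tool for many-spin systems is the harmonic expansion around the minimum and the saddle \cite{langer,braun}. It explains large prefactors by the activation entropy \cite{bessarab,desplat} and has recently been extended to quantum spin-wave statistics \cite{mankenberg}. Its rigorous versions \cite{lms}, like the Arrhenius law for the one-dimensional stochastic Landau-Lifshitz equation \cite{bgl}, concern the weak-noise limit of a fixed system. They give no error estimate at a given $T/J$, $J$ being the exchange, when $N$ is large. At finite temperatures one uses the Callen-Callen anisotropy \cite{callen} or the Landau-Lifshitz-Bloch equation \cite{llb,garfes}, whose derivation involves a mean-field closure. Projection onto a reaction coordinate bounds the rate of a reversible diffusion only from above \cite{zhs}.

In this paper, the two models are compared directly, using the fact that the exchange does not resist a rigid rotation of all spins. There are three results. First, for a uniaxial particle in zero field Brown's rate is a lower bound at every temperature and damping, Eq.~(\ref{universal}). Second, the switching rates of the two models differ by an amount bounded by equilibrium averages, Eq.~(\ref{mapping}). Third, for the cubic ferromagnet this gives the rate itself with a size-independent error estimate, Eqs.~(\ref{log})--(\ref{axial}). The value of $b$ that follows is the one expected from the harmonic and Callen-Callen theories. What is new is the proof that it governs the many-spin dynamics at nonzero $T/J$, however large $N$ is.

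The paper is arranged as follows. Section \ref{sec:model} sets up the model and defines the switching rate. The lower bound is derived in Sec.~\ref{sec:bound} and the mapping onto a single spin in Sec.~\ref{sec:mapping}. Section \ref{sec:ferro} applies the mapping to ferromagnetic particles. The equilibrium estimates needed there are proved in the Appendix.

\section{The model and the methods}\label{sec:model}

Take $N$ unit spins with the energy $\mathcal H=\mathcal H_{\rm ex}+V$, where
\begin{equation}
V=\sum_i\left(-Ds_{zi}^2+D_ys_{yi}^2-\mathbf H\cdot\bs_i\right)
\label{V}
\end{equation}
and $D,D_y\ge0$. The exchange $\mathcal H_{\rm ex}$ is any smooth function invariant under a common rotation of all spins, for instance $-\frac12\sum_{ij}J_{ij}\bs_i\cdot\bs_j$ with couplings of any range and sign. The gyromagnetic ratio, the atomic moment, and $k_B$ are set to 1. The LLL equation, in the Stratonovich sense, is
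\begin{equation}
\dot\bs_i=\bs_i\times(\mathbf H_i+\boldsymbol\zeta_i)-\lambda\,\bs_i\times(\bs_i\times\mathbf H_i),
\end{equation}
where $\mathbf H_i=-\partial\mathcal H/\partial\bs_i$, $\lambda>0$, and the components of $\boldsymbol\zeta_i$ are independent white noises of intensity $2\lambda T$. The collective variables are
\begin{equation}
\bmm=\frac1N\sum_i\bs_i,\quad \bn=\frac{\bmm}{m},\quad
\mathsf Q=\frac1N\sum_i\bs_i\bs_i^{\top},
\end{equation}
with $m=|\bmm|$. Gibbs averages with $\mathcal H$ are written $\av{\cdot}$. Averages and probabilities with $\mathcal H_{\rm ex}$ alone are written $\av{\cdot}_0$ and $P_0$.

Observables evolve as $f_t=e^{t\mathcal L}f$, with
\begin{equation}
\mathcal L=\sum_i\left[\lambda T\nabla_i^2-(\lambda\nabla_i\mathcal H+\bs_i\times\nabla_i\mathcal H)\cdot\nabla_i\right],
\end{equation}
where $\nabla_i$ is the gradient on the $i$th sphere. The field $\bs_i\times\nabla_ig$ has zero divergence. Integration by parts therefore brings $\mathcal B(f,g)\equiv-\av{f\mathcal Lg}$ to the form
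\begin{equation}
\mathcal B(f,g)=T\sum_i\av{(\lambda\nabla_if+\bs_i\times\nabla_if)\cdot\nabla_ig}.
\label{B}
\end{equation}
The energy now enters only through the Gibbs weight. The precession term is antisymmetric, so that $\mathcal B(f,f)=\lambda T\sum_i\av{|\nabla_if|^2}$. Rigid rotations are generated by $\mathbf L=\sum_i\bs_i\times\nabla_i$, and the Cauchy-Schwarz inequality gives
\begin{equation}
|\mathbf Lf|^2\le N\sum_i|\nabla_if|^2 .
\label{CS}
\end{equation}

To define switching, choose two disjoint closed caps $A$ and $B$ on the unit sphere, for instance around the two energy minima, and a threshold $0<r<1$. Let $G$ be the set of magnetized states, $m\ge r$, and $\bar G$ its complement. Let $\hat A$ and $\hat B$ consist of the states in $G$ with $\bn\in A$ and $\bn\in B$. (An irrational $r$ keeps their boundaries piecewise smooth.) Denote by $\Phi$ the equilibrium number of completed passages from $\hat A$ to $\hat B$ per unit time. For symmetric wells, $\Gamma=2\Phi$ is the inverse mean residence time in a well.

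Let $q$ be the probability of reaching $\hat A$ before $\hat B$. It equals 1 on $\hat A$ and 0 on $\hat B$, and $\mathcal Lq=0$ elsewhere. Transition-path theory \cite{tpt} gives $\Phi=\mathcal B(q,q)$. Since $\mathcal B(f-q,q)=0$ whenever $f-q$ vanishes on both sets,
\begin{equation}
\Phi=\mathcal B(f,q)\quad\text{if } f|_{\hat A}=1,\ f|_{\hat B}=0 .
\label{Phi}
\end{equation}
This identity also underlies the variational principles for nonreversible diffusions \cite{lms}.

The comparison system is a single spin $\bn$ with moment $NM$, $0<M\le1$, smooth energy $E(\bn)$, and the same $\lambda$ and $T$. Its averages $\av{\cdot}_1$ have the density $p\propto e^{-E/T}$ relative to the uniform distribution, and Eq.~(\ref{B}) becomes
\begin{equation}
\mathcal B_1(f,g)=\frac{T}{NM}\av{(\lambda\nabla f+\bn\times\nabla f)\cdot\nabla g}_1 .
\end{equation}
Let $u(\bn)$ be the probability of reaching $A$ before $B$ with the precession reversed, which is the adjoint problem. Then the single-spin frequency is
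\begin{equation}
\Phi_1=\mathcal B_1(u,g)\quad\text{if } g|_A=1,\ g|_B=0 .
\label{Phi1}
\end{equation}
In particular, $\Phi_1=\lambda T/(NMI)$ with $1/I\equiv\av{|\nabla u|^2}_1$.

\section{Single-spin bound on the relaxation rate}\label{sec:bound}

In this section $D_y=0$ and $\mathbf H=0$. Set $\sigma=ND/T$. For tightly bound spins the lowest relaxation rate is Brown's \cite{brown}
\begin{equation}
\Gamma_B=\frac{\lambda T}{N}\mu(\sigma),\quad
\mu(\sigma)=\min_{F}\frac{\int(1-z^2)F'^2e^{\sigma z^2}dz}{\int F^2e^{\sigma z^2}dz},
\label{Brown}
\end{equation}
the minimum being over odd functions on $[-1,1]$. For $\sigma\gg1$ one has $\mu\cong4\pi^{-1/2}\sigma^{3/2}e^{-\sigma}$.

First, $\mu$ decreases on the whole real axis. The minimizer $\psi$ is positive for $z>0$, and its Euler equation gives
\[
(1-z^2)e^{\sigma z^2}\psi'(z)=\mu\int_z^1e^{\sigma z'^2}\psi(z')\,dz'>0
\]
for $0<z<1$. Normalize $\int\psi^2e^{\sigma z^2}dz=1$. First-order perturbation theory, followed by the Euler equation tested with $z^2\psi$, yields
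\begin{align}
\frac{d\mu}{d\sigma}&=\int z^2\left[(1-z^2)\psi'^2-\mu\psi^2\right]e^{\sigma z^2}dz\nonumber\\
&=-2\int z(1-z^2)\psi\psi'e^{\sigma z^2}dz<0 .
\label{monotone}
\end{align}

Next, let $\mathsf Q$ be any symmetric matrix with eigenvalues in $[0,1]$, and let $F(-\be)=-F(\be)$ on the unit sphere. Then
\begin{equation}
\int|\nabla F|^2e^{\sigma\be\cdot\mathsf Q\be}d\be\ge\mu(\sigma)\int F^2e^{\sigma\be\cdot\mathsf Q\be}d\be .
\label{sphere}
\end{equation}
To prove this, split $F$ into components of definite parity under the three reflections in the principal planes of $\mathsf Q$. The components are orthogonal in both integrals. Each is odd under at least one reflection, because the product of the three is the inversion. For a given component, take the normal of that plane as the polar axis, with eigenvalue $Q_\parallel$. On the meridian of azimuth $\phi$,
\[
\be\cdot\mathsf Q\be=Q_\phi+(Q_\parallel-Q_\phi)z^2,\qquad 0\le Q_\phi\le1,
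\]
and the component is odd in $z$. Dropping the azimuthal derivative and using Eq.~(\ref{Brown}) gives the inequality on this meridian with the constant $\mu[\sigma(Q_\parallel-Q_\phi)]$. By Eq.~(\ref{monotone}) this constant is at least $\mu(\sigma)$. Integration over $\phi$ gives Eq.~(\ref{sphere}).

Now call an observable $f$ odd if it is invariant under rotations about the $z$ axis and changes sign under the rotation by $\pi$ about the $x$ axis. Examples are $m_z$ and any staggered $z$ magnetization. Fix a spin configuration $s$, however disordered, and consider its rotated copies $\mathsf Rs$. The value $f(\mathsf Rs)$ depends only on $\be=\mathsf R^{-1}\be_z$, the easy axis as seen from the spins. This function $F(\be)$ satisfies $F(-\be)=-F(\be)$ and $|\mathbf Lf|=|\nabla F|$.

The exchange energy is the same for all copies, so their Gibbs weight is proportional to $e^{\sigma\be\cdot\mathsf Q(s)\be}$. The matrix $\mathsf Q(s)$ is nonnegative with unit trace. Thus Eq.~(\ref{sphere}) applies for every $s$. Averaging it over $s$ in the isotropic ensemble and using Eq.~(\ref{CS}), one obtains
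\begin{equation}
\mathcal B(f,f)\ge\frac{\lambda T}{N}\av{|\mathbf Lf|^2}\ge\Gamma_B\av{f^2}.
\end{equation}
The two rotations are symmetries of the LLL equation, so $f_t$ remains odd. Since $d\av{f_t^2}/dt=-2\mathcal B(f_t,f_t)$, it follows that for all $t\ge0$
\begin{equation}
\boxed{
\begin{gathered}
\av{f_t^2}\le e^{-2\Gamma_Bt}\av{f^2},\\
\left|\av{m_z(0)m_z(t)}\right|\le\av{m_z^2}e^{-\Gamma_Bt}.
\end{gathered}}
\label{universal}
\end{equation}
The second line follows from the first by the Cauchy-Schwarz inequality.

No assumption has been made about $N$, $T$, $\lambda$, the exchange, or the reversal mechanism. Equation (\ref{universal}) thus also covers long chains, antiferromagnets, frustrated clusters, and longitudinal switching at high temperatures. The exponent in its first line cannot be improved for any $N$. Indeed, for a connected ferromagnet and $f=\psi(m_z)$ the initial decay rate is
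\[
\frac{\mathcal B(f,f)}{\av{f^2}}=\frac{\lambda T}{N}\frac{\av{\psi'(m_z)^2(1-Q_{zz})}}{\av{\psi(m_z)^2}},
\]
which tends to $\Gamma_B$ as $J\to\infty$.

\section{Mapping of a many-spin particle onto a single spin}\label{sec:mapping}

Here $V$ can be any smooth function, so that surface anisotropy and dipolar coupling are allowed. Write
\begin{equation}
V=E(\bn)+Tx+\text{const},
\end{equation}
and choose a bounded rotation-invariant function $w$ of the spins such that
\begin{equation}
|x|+1_G\left|\ln(m/M)\right|\le w .
\label{w}
\end{equation}
Here $1_G$ is the indicator of $G$. The function $w$ measures the static mismatch between the two models. The noncollinearity is measured by
\begin{equation}
y_i=1-\bn\cdot\bs_i,\qquad y^2=\frac1N\sum_iy_i^2 .
\end{equation}
In the isotropic ensemble $\bn$ is uniformly distributed and independent of all rotation-invariant quantities. The Gibbs density relative to this ensemble is $p(\bn)e^{-x}/Z$, where
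\begin{equation}
\av{e^{-w}}_0\le Z\le\av{e^{w}}_0 .
\label{Z}
\end{equation}

Use Eq.~(\ref{Phi}) with $f=\chi(m)u(\bn)$, where $\chi$ rises linearly from 0 at $m=r/2$ to 1 at $m=r$ and is constant outside this interval. Set $\ba=\nabla u(\bn)$, so that $\ba\perp\bn$. In $G$,
\[
\nabla_if=\frac{\ba-\bs_i(\bs_i\cdot\ba)}{Nm}.
\]
Expanding the double vector product gives the exact identity
\begin{equation}
\lambda\nabla_if+\bs_i\times\nabla_if=\frac{\bw\times\bs_i+\lambda\boldsymbol\rho_i}{Nm},
\label{rigid}
\end{equation}
where
\[
\bw=\lambda\,\bn\times\ba-\ba,\qquad
\boldsymbol\rho_i=y_i\ba-(\bs_i-\bn)(\bs_i\cdot\ba).
\]
One has $|\bw|=\sqrt{1+\lambda^2}\,|\ba|$. From $|\bs_i-\bn|^2=2y_i$ one also finds $|\boldsymbol\rho_i|=y_i|\ba|$. The left side of Eq.~(\ref{rigid}) is therefore a rigid rotation, up to a remainder of second order in the spin deviations. Equation (\ref{Phi}) becomes
\begin{equation}
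\Phi=\frac TN\av{\frac{1_G}{m}\Big(\bw\cdot\mathbf Lq+\lambda\sum_i\boldsymbol\rho_i\cdot\nabla_iq\Big)}+\Phi_{\bar G},
\label{split}
\end{equation}
where $\Phi_{\bar G}$ is the contribution of $\bar G$ to Eq.~(\ref{B}).

Although $q$ is unknown, the leading term can be found exactly. For a fixed $s\in G$, let $g_s(\bn)$ be the average of $q(\mathsf Rs)$ over the rotations that turn the magnetization of $s$ into the direction $\bn$. Then $g_s=1$ on $A$ and $g_s=0$ on $B$. Differentiating with respect to a further rotation shows that the same average of $\mathbf Lq$ is $\bn\times\nabla g_s$. Since $\bw\times\bn=\lambda\ba+\bn\times\ba$, Eq.~(\ref{Phi1}) gives
\begin{align}
\frac{T}{NM}\av{1_G\,p\,\bw\cdot\mathbf Lq}_0&=\av{1_G\mathcal B_1(u,g_s)}_0\nonumber\\
&=P_0(G)\,\Phi_1 .
\label{orbit}
\end{align}

Thus $\Phi-P_0(G)\Phi_1/Z$ is a sum of three terms. Each is estimated by the Cauchy-Schwarz inequality, using $\lambda T\sum_i\av{|\nabla_iq|^2}=\Phi$ and $(\lambda T/N)\av{|\ba|^2}_1=M\Phi_1$.

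The term with $\boldsymbol\rho_i$ is at most
\[
\frac{\sqrt\Phi}{r}\left[\frac{\lambda T}{N}\av{|\ba|^2y^2}\right]^{1/2}\le\mathcal E_1\sqrt{\frac{\Phi\Phi_1}{Z}},
\]
with
\begin{equation}
\mathcal E_1=r^{-1}\av{y^2e^w}_0^{1/2}.
\end{equation}

The term with $\bw$ differs from Eq.~(\ref{orbit}) divided by $Z$ by
\[
\frac{T}{NM}\av{1_G\left(\frac Mme^{-x}-1\right)e^{x}\,\bw\cdot\mathbf Lq}.
\]
By Eq.~(\ref{w}), the factor in parentheses is at most $e^w-1$ in magnitude. With Eq.~(\ref{CS}), this difference is at most $\sqrt{1+\lambda^{-2}}\,\mathcal E_2\sqrt{\Phi\Phi_1/Z}$, where
\begin{equation}
\mathcal E_2=M^{-1/2}\av{e^w(e^w-1)^2}_0^{1/2}.
\end{equation}

In $\bar G$ one has $|\chi'|\le2/r$, $\chi/m\le1/r$, and $0\le u\le1$. Hence $\sum_i|\nabla_if|^2\le4(1+|\ba|^2)/(Nr^2)$. This gives $|\Phi_{\bar G}|\le\sqrt{1+\lambda^{-2}}\,\mathcal E_3\sqrt{\Phi\Phi_1/Z}$, where
\begin{equation}
\mathcal E_3=\frac2r\left[(1+I)\av{1_{\bar G}e^w}_0\right]^{1/2}.
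\end{equation}

Let $\mathcal E=\mathcal E_1+\sqrt{1+\lambda^{-2}}(\mathcal E_2+\mathcal E_3)$. The quantity $\xi=\sqrt{Z\Phi/\Phi_1}$ satisfies $|\xi^2-P_0(G)|\le\mathcal E\xi$. Division by $\xi+\sqrt{P_0(G)}$ gives
\begin{equation}
\boxed{\left|\sqrt{Z\Phi/\Phi_1}-\sqrt{P_0(G)}\right|\le\mathcal E .}
\label{mapping}
\end{equation}
This holds for all $N$, $T$, and $\lambda$. It bounds the relative error of an exponentially small rate, and it requires no knowledge of how fast the spin waves equilibrate. The term $\mathcal E_1$ describes the deformability of the particle, $\mathcal E_2$ the fluctuations of its barrier and moment, and $\mathcal E_3$ the reversal through states of small magnetization.

There is also a lower bound that does not deteriorate at low damping. Let $\Phi_1^0$ be the minimum of $\mathcal B_1(g,g)$ under the boundary conditions of Eq.~(\ref{Phi1}). This is the single-spin frequency with the precession omitted. Inserting the minimizer into Eq.~(\ref{Phi1}) and applying the Cauchy-Schwarz inequality shows that $\Phi_1\le(1+\lambda^{-2})\Phi_1^0$. Now start from $\Phi\ge(\lambda T/N)\av{1_G|\mathbf Lq|^2}$. The average of $|\mathbf Lq|^2$ over the rotations defining $g_s$ is at least $|\nabla g_s|^2$, so that
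\begin{equation}
\Phi\ge\frac MZ\av{1_Ge^{-w}}_0\Phi_1^0 .
\label{lower}
\end{equation}

\section{Switching rates of ferromagnetic particles}\label{sec:ferro}

Consider the nearest-neighbor ferromagnet on a periodic cubic lattice with $N=L^3$ and even $L\ge4$, with $V$ of Eq.~(\ref{V}). The spin-wave energies are $\varepsilon_k=2J\sum_\alpha(1-\cos k_\alpha)$. The natural small parameter is
\begin{equation}
\theta=\frac TN\sum_{k\ne0}\frac1{\varepsilon_k},
\label{theta}
\end{equation}
which tends to $0.2527\,T/J$ for large $L$. Define
\begin{equation}
\sbar=\frac{N(D+D_y+|\mathbf H|)}{T},\quad
\eta=\sbar\theta\left(\sqrt\theta+\frac{\ln L}{L}\right).
\end{equation}
Below, $c$ and $C$ denote small and large positive constants that may change from line to line. They depend on the caps and on $r$, but not on $L$, $T$, $\lambda$, or the couplings. It is assumed that
\begin{equation}
\theta\le c,\qquad \sbar\ge1,\qquad \sbar\theta\le cL .
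\label{range}
\end{equation}
The last condition amounts to $(D+D_y+|\mathbf H|)L^2\le cJ$. Up to a constant, this is the single-domain range.

The thermal disordering is described by the matrix $\mathsf K=\mathsf Q-\bmm\bmm^\top$. Its deviation from the spin-wave value is the rotation-invariant operator norm
\begin{equation}
\Delta=\left\|\mathsf K-\theta(1-\bn\bn^\top)\right\| .
\end{equation}
The Appendix shows that, for all $v\ge0$,
\begin{equation}
P_0\left[\frac\Delta\theta>C\sqrt\theta+C\frac{\ln L}{L}+\frac vL\right]\le Ce^{-cv},
\label{tail}
\end{equation}
and that
\begin{equation}
\av{y^4}_0\le C\theta^4,\qquad P_0(\bar G)\le Ce^{-cL/\theta}.
\label{tail2}
\end{equation}
From $m^2=1-\operatorname{tr}\mathsf K$ one obtains $m=\sqrt{1-2\theta}+O(\Delta)$ and $\mathsf Q=\theta+(1-3\theta)\bn\bn^\top+O(\Delta)$. The comparison spin is therefore chosen as
\begin{equation}
\begin{gathered}
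M=\sqrt{1-2\theta},\\
E/N=(1-3\theta)(-Dn_z^2+D_yn_y^2)-M\mathbf H\cdot\bn .
\end{gathered}
\label{renorm}
\end{equation}
Equation (\ref{w}) then holds with $w=C\sbar\Delta$.

Since $\sbar\theta/L\le\min(c,\eta)$, Eq.~(\ref{tail}) gives $\av{e^{jw}}_0\le e^{C\eta}$ for each of the finitely many constants $j$ needed below. For $\eta\le1$ it also gives $\av{w^4}_0\le C\eta^4$. Consequently,
\[
|\ln Z|\le C\eta,\quad \mathcal E_1\le C\theta e^{C\eta},\quad \mathcal E_2\le e^{C\eta},
\]
and $\mathcal E_2\le C\eta$ if $\eta\le1$.

Next, $e^{-2\sbar}\le p\le e^{2\sbar}$, so that $I\le Ce^{2\sbar}$. Also $\eta\le C\sbar$. By Eqs.~(\ref{range}) and (\ref{tail2}), a fixed positive power of $P_0(\bar G)$ multiplied by $e^{C\sbar}$ is $O(\theta/L)$. In particular, $\mathcal E_3\le C\theta/L\le C\eta$.

The upper half of Eq.~(\ref{mapping}), together with Eq.~(\ref{lower}), now gives, for any field and damping,
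\begin{equation}
\boxed{\left|\ln(\Phi/\Phi_1)\right|\le C(1+\eta)+\ln(1+\lambda^{-2}).}
\label{log}
\end{equation}
If $\eta\sqrt{1+\lambda^{-2}}\le c$, both halves of Eq.~(\ref{mapping}) are effective, and
\begin{equation}
\boxed{\left|\Phi/\Phi_1-1\right|\le C\left(\theta+\eta\sqrt{1+\lambda^{-2}}\right).}
\label{sharp}
\end{equation}

In the axially symmetric case the damping can be removed from the error. Let $D_y=0$ and $\mathbf H=2Dh\be_z$, and take the caps $\pm n_z\ge z_0$. Assume $|h|<z_1\equiv rz_0$, and let the constants also depend on $h$. Now $u$ depends only on $n_z$, so $\Phi_1=\Phi_1^0$ and
\[
I=I(z_0)\equiv\int_{-z_0}^{z_0}\frac{2\,dz}{(1-z^2)p(z)} .
\]
Equation (\ref{lower}) gives $\Phi\ge e^{-C(\theta+\eta)}\Phi_1$.

For the opposite bound, let $u_1$ be the function $u$ for the caps $\pm n_z\ge z_1$. Use Eq.~(\ref{Phi}) with $f=u_1(z)$, $z=m_z/M$. Precession conserves $m_z$, so the antisymmetric part of $\mathcal B(f,q)$ vanishes. The Cauchy-Schwarz inequality then gives
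\[
\Phi\le\mathcal B(f,f)=\frac{\lambda T}{NM^2}\av{u_1'(z)^2(1-Q_{zz})}.
\]
Where $u_1'\neq0$, one has $1-Q_{zz}\le1-m_z^2\le(1+C\theta)(1-z^2)$.

For the rotated copies of a state in $G$, $z=(m/M)n_z$. Changing the variable from $n_z$ to $z$ replaces $p(n_z)$ by $(M/m)\,p(Mz/m)$, which is at most $e^{Cw}p(z)$. Thus $G$ contributes at most $\av{e^{Cw}}_0/[ZI(z_1)]$ to $\av{u_1'^2(1-z^2)}$. Since $|u_1'|\le Ce^{C\sbar}$, the relative contribution of $\bar G$ is $O(\theta/L)$. Finally, $1/p$ is a Gaussian of width $O(\sbar^{-1/2})$ centered strictly inside $(-z_1,z_1)$, so that $I(z_0)/I(z_1)=1+O(e^{-c\sbar})$. For every $\lambda>0$, therefore,
\begin{equation}
\boxed{\left|\ln(\Phi/\Phi_1)\right|\le C\left(\theta+\eta+e^{-c\sbar}\right).}
\label{axial}
\end{equation}
In zero field, evaluating $I$ for $\sigma\gg1$ gives
\begin{equation}
\Gamma=\frac{2\lambda T}{N}\frac{\sigma^{3/2}}{\sqrt\pi}
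\exp\left[-\sigma+3\sigma\theta+O\left(\theta+\eta+\frac1\sigma\right)\right].
\label{zero}
\end{equation}
This is Brown's escape rate multiplied by $e^{3\sigma\theta}$.

The comparison in Ref.~\cite{garanin} was made for $D_y=0$ in a transverse field, $h=H_x/(2D)<1$. According to Eq.~(\ref{renorm}), the barrier is
\[
ND(1-3\theta)\left(1-\frac{hM}{1-3\theta}\right)^2=U-bT+O(ND\theta^2),
\]
where $U=ND(1-h)^2$ and
\begin{equation}
b=(1-h)(3+h)\,D\sum_{k\ne0}\frac1{\varepsilon_k}.
\label{b}
\end{equation}
The renormalization changes the high-barrier prefactor of the single spin \cite{review} only by a relative amount $O(\theta)$. The particle thus switches $e^{b}$ times faster than the unrenormalized spin, within the errors of Eqs.~(\ref{log}) and (\ref{sharp}).

These errors can vanish while the enhancement diverges. For example, take $\sigma=\theta^{-5/4}$, fixed $h$ and $\lambda$, and any $L\ge1/\theta$. Then $b\sim\theta^{-1/4}$, whereas the error in Eq.~(\ref{sharp}) is $O(\theta^{1/4})$.

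For other shapes, including free boundaries, Eq.~(\ref{mapping}) can be evaluated in the limit $T\to0$. Take any fixed connected ferromagnetic cluster, and let $\varepsilon_k$ in Eq.~(\ref{theta}) be the nonzero eigenvalues of its exchange Laplacian. Set
\[
\eta_0=(D+D_y+|\mathbf H|)\Big(\sum_k\varepsilon_k^{-2}\Big)^{1/2}.
\]
By Laplace's method, $(N/T)\mathsf K$ converges in law to $\sum_k\boldsymbol\xi_k\boldsymbol\xi_k^\top/\varepsilon_k$, with independent standard Gaussian vectors $\boldsymbol\xi_k\perp\bn$. The limit of $w$ therefore has an exponential tail of scale $\eta_0$. The exchange energy exceeds its minimum by at least $\frac12N\varepsilon_{\min}\operatorname{tr}\mathsf K$, and $\Delta\le\operatorname{tr}\mathsf K+\theta$. For $\eta_0\le c$ this ensures convergence of the exponential moments of $w$, and also $\mathcal E_1,\mathcal E_3\to0$. Hence
\begin{equation}
\limsup_{T\to0}|\Phi/\Phi_1-1|\le C\eta_0\sqrt{1+\lambda^{-2}}
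\label{free}
\end{equation}
whenever the right side is small. Removing bonds lowers the $\varepsilon_k$ and raises $b$. This agrees with the ordering of the free and periodic particles observed in Ref.~\cite{garanin}.

\section{Discussion}

The single-spin model has been shown to give an upper limit on the relaxation time of any uniaxial particle with isotropic exchange in zero field. In this class, no spin-wave process can slow the relaxation below Brown's rate. Equation (\ref{universal}) does not address applied fields or nonlocal dipolar coupling, so it does not exclude the mechanism of Ref.~\cite{elyasi}.

The mapping found incomplete in Ref.~\cite{garanin} becomes accurate after the renormalization in Eq.~(\ref{renorm}), in which $1-3\theta\cong M^3$ is the Callen-Callen factor. For the parameters used there, $N=210$, $D=0.03J$, and $h=1/2$, Eq.~(\ref{b}) with the bulk value of the lattice sum gives $b\approx2.8$ and $e^b\approx16$. This is the reported order of magnitude. The comparison is only an illustration, since the constants $c$ and $C$ have not been evaluated and no simulations have been performed.

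Some cases remain open. The size-independent estimates use periodic boundaries; for free boundaries there are only the general bounds and the limit in Eq.~(\ref{free}). Without axial symmetry, the relative accuracy in Eq.~(\ref{sharp}) requires $\eta\ll\lambda$. At lower damping only Eq.~(\ref{log}) is available, and it leaves room for the spin waves to act as an additional bath. For reversal by domain walls, Eq.~(\ref{universal}) is valid but not sharp.

\section*{Appendix: Thermal disordering of the isotropic ferromagnet}

Here Eqs.~(\ref{tail}) and (\ref{tail2}) are proved for $\theta\le c$. Let $t_k=T/(N\varepsilon_k)$, with $k\ne0$ throughout. Since $\varepsilon_k/J$ is comparable to $|k|^2$ in the Brillouin zone,
\begin{equation}
\sum_kt_k=\theta,\qquad \sum_kt_k^2\le C\theta^2/L^2 .
\label{tk}
\end{equation}
For a random variable $\Theta$ and a number $\Theta_0$, write $\Theta\preceq\Theta_0$ if $P_0(\Theta>\Theta_0+v\theta/L)\le Ce^{-cv}$ for all $v\ge0$. Such relations can be added. Set $\kappa_0=c_0L/\theta$, with a small constant $c_0$.

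Let $\bd_i=\bs_i-\bmm$, so that $\mathsf K=N^{-1}\sum_i\bd_i\bd_i^\top$. Define
\[
X=\operatorname{tr}\mathsf K=1-m^2,\qquad W^2=\frac1N\sum_i|\bd_i|^4 .
\]
Then $X\le W\le4$. The Gaussian domination theorem of Fr\"ohlich, Simon, and Spencer \cite{fss} states that, for any real vectors $\mathbf j_i$,
\begin{equation}
\av{e^{\sum_i\mathbf j_i\cdot\bd_i}}_0\le\mathbb E\,e^{\sum_i\mathbf j_i\cdot\mathbf g_i}.
\label{GD}
\end{equation}
Here $\mathbf g_i$ is the centered three-component Gaussian field with no zero mode, whose other normalized Fourier modes have variance $T/\varepsilon_k$ per component.

\emph{Largest eigenvalue.} For a fixed unit vector $\be$, the Hubbard-Stratonovich transformation and Eq.~(\ref{GD}) give
\[
\av{e^{\kappa_0\be\cdot\mathsf K\be}}_0\le\prod_k(1-2\kappa_0t_k)^{-1/2}\le Ce^{\kappa_0\theta}.
\]
Thus $\be\cdot\mathsf K\be\preceq\theta$. Choose $CL$ unit vectors such that every direction lies within the angle $L^{-1/2}$ of one of them. Since $\mathsf K\ge0$, the maximum of $\be\cdot\mathsf K\be$ over these vectors is at least $(1-1/L)K_{\max}$, where $K_{\max}$ is the largest eigenvalue. Adding the probabilities gives
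\begin{equation}
K_{\max}\preceq\theta+C\theta\ln L/L .
\label{Kmax}
\end{equation}

\emph{Fourth moment.} By duality, $W^{1/2}$ is the supremum of $N^{-1}\sum_i\mathbf j_i\cdot\bd_i$ over the ball $N^{-1}\sum_i|\mathbf j_i|^{4/3}\le1$. Talagrand's comparison theorem (Ref.~\cite{vershynin}, Theorems 8.5.5 and 8.6.1) applies to a linear process on a symmetric set that is dominated as in Eq.~(\ref{GD}). It states that the supremum exceeds $C(S+\sqrt{v\Sigma})$ with probability at most $2e^{-v}$. Here $S$ is the expected supremum of the Gaussian process and $\Sigma$ is its largest variance.

In the present case $S\le(\mathbb E|\mathbf g_i|^4)^{1/4}=(15\theta^2)^{1/4}$. With $\tilde{\mathbf j}_k=N^{-1}\sum_i\mathbf j_ie^{-\mathrm ik\cdot r_i}$, the variance is $\sum_kt_k|\tilde{\mathbf j}_k|^2$. The Hausdorff-Young inequality gives $\sum_k|\tilde{\mathbf j}_k|^4\le1$, so that $\Sigma\le(\sum_kt_k^2)^{1/2}\le C\theta/L$. Hence
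\begin{equation}
W\preceq C\theta,\qquad W^{3/2}\preceq C\theta^{3/2}.
\label{W}
\end{equation}
For the second relation, use $W^{3/2}\le2W$ when the term $v\theta/L$ exceeds $C\theta$.

Next, $|\bs_i-\bn|\le|\bd_i|+1-m$ and $1-m\le X\le W^{1/2}$. Minkowski's inequality then gives $y^2\le4W^2$. Together with Eq.~(\ref{W}) and $\bar G\subset\{W>1-r^2\}$, this proves Eq.~(\ref{tail2}). Also $\bn\cdot\mathsf K\bn\le y^2\le8W^{3/2}$. For a unit vector $\be\perp\bn$, positivity of $\mathsf K$ gives $|\be\cdot\mathsf K\bn|\le(Xy^2)^{1/2}\le2W^{3/2}$. Thus all elements of $\mathsf K$ outside its transverse $2\times2$ block $\mathsf K_\perp$ are $O(W^{3/2})$.

\emph{Transverse block.} It remains to bound $\mathsf K_\perp$ from below. Let
\[
Y=\frac1N\sum_i|\bmm\times\bd_i|^2=m^2-\bmm\cdot\mathsf Q\bmm ,
\]
so that $0\le Y\le\operatorname{tr}\mathsf K_\perp\le X$. The classical Bogoliubov inequality \cite{mermin} will be used in the ensemble $\av{\cdot}_\kappa$ with weight $e^{-\mathcal S}$, where $\mathcal S=\mathcal H_{\rm ex}/T+\kappa Y$ and $0\le\kappa\le\kappa_0$. Jensen's inequality and Eq.~(\ref{W}) give
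\[
e^{\kappa_0\av X_\kappa}\le\av{e^{\kappa_0X}}_0e^{\kappa\av Y_0}\le e^{C\kappa_0\theta},
\]
and hence $\av X_\kappa\le C\theta$.

Take a real normalized sine or cosine mode $\varphi_i$ with energy $\varepsilon_k$, so that $\varphi_i^2\le2/N$. Define
\[
\begin{gathered}
\bs_\varphi=\sum_i\varphi_i\bd_i,\qquad \mathbf F=\bmm\times\bs_\varphi,\\
\mathcal D_\alpha=\sum_i\varphi_i(\be_\alpha\times\bs_i)\cdot\nabla_i .
\end{gathered}
\]
The vector fields $\mathcal D_\alpha$ have zero divergence. Integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}
\Big\langle\sum_\alpha\mathcal D_\alpha F_\alpha\Big\rangle_\kappa^2\le\av{|\mathbf F|^2}_\kappa\Big\langle\sum_\alpha\mathcal D_\alpha^2\mathcal S\Big\rangle_\kappa .
\label{Bog}
\end{equation}
Direct differentiation yields
\[
\sum_\alpha\mathcal D_\alpha F_\alpha=2m\Big(1-\sum_i\varphi_i^2y_i\Big)-\frac{2|\bs_\varphi|^2}{N}\ge2(1-4X).
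\]
The inequality uses $\sum_i\varphi_i^2y_i\le2(1-m)$, $m(2m-1)\ge3m-2\ge1-3X$, and $|\bs_\varphi|^2\le NX$. Summing over the bonds,
\[
\sum_\alpha\mathcal D_\alpha^2\mathcal H_{\rm ex}=2J\sum_{\langle ij\rangle}(\varphi_i-\varphi_j)^2\bs_i\cdot\bs_j\le2\varepsilon_k .
\]
The first and second $\mathcal D_\alpha$ derivatives of $\bmm$ and $\mathsf Q$ are $O(N^{-1/2})$ and $O(N^{-1})$, respectively. Since $Y$ is a fixed polynomial in these variables, $|\mathcal D_\alpha^2Y|\le C/N$. Equation (\ref{Bog}) thus gives
\[
\av{|\mathbf F|^2}_\kappa\ge\frac{2Nt_k(1-C\theta)}{1+C\kappa t_k}.
\]
The sum of $|\mathbf F|^2$ over all modes is $NY$. With Eq.~(\ref{tk}), one obtains $\av Y_\kappa\ge2\theta-C\theta^2-C\theta/L$ for all $\kappa\le\kappa_0$. Since $\ln\av{e^{-\kappa_0Y}}_0=-\int_0^{\kappa_0}\av Y_\kappa d\kappa$, Markov's inequality gives
\begin{equation}
2\theta-Y\preceq C\theta^2+C\theta/L .
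\label{Y}
\end{equation}

Both eigenvalues of $\mathsf K_\perp$ lie between $Y-K_{\max}$ and $K_{\max}$. Therefore
\[
\Delta\le(K_{\max}-\theta)+\max(0,2\theta-Y)+CW^{3/2}.
\]
Adding Eqs.~(\ref{Kmax}), (\ref{W}), and (\ref{Y}) proves Eq.~(\ref{tail}).

\end{document}
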